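\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Harm}{\mu\mathscr{H}^1}
\newcommand{\HdR}{\mathbf{H}^1_{\mathrm{dR}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
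\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{Deformations of harmonic multi-valued $1$--forms\\
via the continuity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Rzemieniecki and Walpuski have shown that harmonic non-degenerate multi-valued
$1$--forms form a tame Fr\'echet orbifold, with the Riemannian metric and the periods as
local coordinates. This article gives a shorter proof of their theorem, in full
generality, which uses neither H\"ormander's subelliptic estimates nor the Nash--Moser
theorem. The problem is rewritten as a scalar degenerate elliptic equation, a priori
estimates are obtained by integration by parts, and the equation is solved by the
continuity method.
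\end{abstract}

\section{Introduction}

Harmonic $\mathbb{Z}/2\mathbb{Z}$ $1$--forms entered gauge theory through Taubes' work on
divergent sequences of flat connections \cite{Taubes}. Donaldson \cite{Donaldson} used the
Nash--Moser theorem to show that the non-degenerate ones deform with the metric and the
periods. Sun \cite{Sun} has recently reproved this with the Banach implicit function
theorem and weighted estimates along the branching locus. Both arguments concern two-valued
forms with a smooth branching locus.

He, Rzemieniecki and Walpuski \cite{HRW} lifted these restrictions by working on the graph
of the form. Their proof, apparently the only one so far in this generality, combines
H\"ormander's subelliptic estimates with a Nash--Moser submersion theorem. This article
shows that neither is needed.

\medskip

Let $X$ be a closed oriented manifold of dimension $d\geq2$, and $\Met(X)$ its space of
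Riemannian metrics. The cotangent bundle $\pi\colon T^*X\to X$ carries the tautological
form $\lambda$ and the symplectic form $\omega=\rd\lambda$. Each $g\in\Met(X)$ determines a
$(d-1)$--form $\Lambda_g$ on $T^*X$, whose value at $\xi$ is $\pi^*(*_g\xi)$, and thus an
exact $d$--form $\Omega_g:=\rd\Lambda_g$.

\begin{definition}[{\cite[\S1]{HRW}}]
A \textbf{closed non-degenerate multi-valued $1$--form} is a Lagrangian immersion
$\iota\colon L\looparrowright T^*X$ of a non-empty closed $d$--manifold, up to
reparametrisation, such that $\dim\ker T_y(\pi\circ\iota)\leq2$ for every $y\in L$. It is
\textbf{harmonic} with respect to $g$ if $\iota^*\Omega_g=0$.
\end{definition}

The closed non-degenerate multi-valued $1$--forms make up a tame Fr\'echet orbifold
$\mu Z^1(X)$. The spaces $\mathrm{H}^1_{\mathrm{dR}}(L)$ assemble into a bundle $\HdR$ over
it, with a flat Gau\ss--Manin connection $\nabla$ and a period section
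$\Per([\iota]):=[\iota^*\lambda]$. Section~\ref{Sec_Chart} recalls these structures.

\begin{theorem}[{\cite[Theorem 1.3]{HRW}}]\label{Thm_Main}
The universal moduli space
\[
\Harm(X):=\{(g,[\iota])\in\Met(X)\times\mu Z^1(X):\iota^*\Omega_g=0\}
\]
is a tame Fr\'echet suborbifold. The map $\pr_1\colon\Harm(X)\to\Met(X)$ is a submersion,
in the sense that it is locally the projection of a product of tame Fr\'echet spaces onto a
factor. On its vertical tangent bundle, the derivative of the period section is an
isomorphism
\[
\nabla\Per\colon T\Harm(X)/\Met(X)\xrightarrow{\ \cong\ }\pr_2^*\HdR.
\]
\end{theorem}

\begin{remark}
The proof below is simpler than that in \cite{HRW} in three respects.
\begin{enumerate}
\item
The equation has to be made degenerate elliptic away from its solutions. In \cite{HRW}
this takes an auxiliary form $\Theta_g$, a connection on an infinite-dimensional bundle,
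and a positivity computation on general Lagrangian planes. Here the equation is replaced by
its \emph{canonical operator}, whose ellipticity only involves the planes on which
$\Omega_g$ vanishes.
\item
H\"ormander's estimates, and their uniformity in families, are replaced by the elementary
Lemma~\ref{Lem_Linear}. Its hypothesis is that the determinant of the symbol vanishes to
finite order. This is checked without generating functions or a normal form for the
branching.
\item
The energy estimate is proved for the non-linear equation itself. Existence then follows
from the continuity method, and the same estimate yields tameness. This replaces both
Hamilton's uniform Kohn--Nirenberg lemma and the Nash--Moser theorem.
\end{enumerate}
\end{remark}

\begin{remark}
The idea of working on the graph comes from \cite{HRW}. So does the mechanism of
Section~\ref{Sec_FiniteType}: vanishing orders along integral curves, unique continuation
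on two-dimensional slices, and the maximum principle for $\abs{\iota}^2$. That section
condenses and reproves what is needed from \cite[\S5, \S6]{HRW}. The canonical operator is
a device of Krylov \cite{Krylov} and Harvey and Lawson \cite{HL}. Lemma~\ref{Lem_Linear} is
a rudimentary form of Kohn's method of multipliers \cite{Kohn}. Elliptic regularisation and
the cancellation in Lemma~\ref{Lem_APriori} go back to Kohn and Nirenberg \cite{KN}, and
the estimate of composite functions there to Moser \cite{Moser}. Sun \cite[\S1.1]{Sun} asks
whether his method can replace Nash--Moser iteration in \cite{HRW}; the method used here is
a different one.
\end{remark}

The proof uses Aronszajn's unique continuation theorem, standard elliptic theory,
interpolation inequalities, and the basic calculus of tame maps. Only the definitions are
taken from \cite{HRW}.

\section{The moduli space in a Weinstein chart}\label{Sec_Chart}

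This section reduces Theorem~\ref{Thm_Main} to a statement in one chart. From now on, fix
$(g_0,[\iota\colon L\looparrowright T^*X])\in\Harm(X)$.

The orbifold structure of $\mu Z^1(X)$ is defined by the following charts; see \cite{CMM}
and \cite[\S2]{HRW}. The stabiliser $\Gamma$ of $\iota$ in $\mathrm{Diff}(L)$ is finite.
Choose a $\Gamma$--invariant metric $h$ on $L$. By Weinstein's theorem, $\iota$ extends to
a $\Gamma$--invariant symplectic local diffeomorphism $\jmath$ from a disc bundle in $T^*L$
to $T^*X$. The map $\alpha\mapsto[\jmath\circ\alpha]$, defined for small closed $1$--forms
$\alpha$ on $L$, is an orbifold chart with group $\Gamma$. Over this chart, $\HdR$ is the
trivial bundle with fibre $\mathrm{H}^1_{\mathrm{dR}}(L)$ and the trivial connection.

Hodge theory splits the space of closed $1$--forms tamely as $\cH\oplus\rd\Omega^0(L)$,
where $\cH$ consists of the $h$--harmonic forms. Write $w=(g,\eta)\in\Met(X)\times\cH$ and
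$w_0:=(g_0,0)$.

\begin{prop}\label{Prop_Graph}
There are $\Gamma$--invariant open neighbourhoods $\cW$ of $w_0$ and $\cN$ of
$0\in\rd\Omega^0(L)$, and a $\Gamma$--equivariant smooth tame map $S\colon\cW\to\cN$, such
that, for $(g,\eta)\in\cW$ and $\beta\in\cN$,
\[
(\jmath\circ(\eta+\beta))^*\Omega_g=0
\quad\text{if and only if}\quad
\beta=S(g,\eta).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm_Main} assuming Proposition~\ref{Prop_Graph}]
The map $(g,\eta,\beta)\mapsto(g,\eta,\beta-S(g,\eta))$ is an equivariant smooth tame
change of chart, with smooth tame inverse. It takes the moduli space to $\cW\times\{0\}$.
Hence $\Harm(X)$ is a tame suborbifold with coordinates $(g,\eta)$, in which $\pr_1$ is the
projection $(g,\eta)\mapsto g$.

Since $\jmath$ is symplectic, $\jmath^*\lambda$ differs from the tautological form of
$T^*L$ by a closed form. The section $\alpha=\eta+\beta$ is homotopic to the zero section.
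Therefore,
\[
[\alpha^*\jmath^*\lambda]=[\iota^*\lambda]+[\alpha]=[\iota^*\lambda]+[\eta].
\]
Thus, on vertical tangent vectors, $\nabla\Per$ is the Hodge isomorphism
$\cH\to\mathrm{H}^1_{\mathrm{dR}}(L)$.
\end{proof}

The remaining sections prove Proposition~\ref{Prop_Graph}.

\section{The canonical operator}\label{Sec_Canonical}

This section turns the equation in Proposition~\ref{Prop_Graph} into a scalar degenerate
elliptic equation.

Set $J:=T^*L\oplus S^2T^*L$, and denote its elements by $(\alpha,Q)$. From here on,
$\nabla$ is the Levi-Civita connection of $h$. For a function $F$ on a subset of $J$, set
\[
F[u]:=F(\rd u,\nabla\rd u).
\]
Call $F$ \textbf{degenerate elliptic} if $\del_QF\in S^2TL$ is non-negative everywhere. The
linearisation of $F$ at $u$ has the form
\begin{equation}\label{Eq_Operator}
P_{F,u}f=\langle a,\nabla\rd f\rangle+\langle b,\rd f\rangle,
\end{equation}
with \textbf{symbol} $a=(\del_QF)[u]$ and a vector field $b$. Every operator $P$ of this
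form satisfies
\begin{equation}\label{Eq_Product}
P(f_1f_2)=f_1Pf_2+f_2Pf_1+2a(\rd f_1,\rd f_2).
\end{equation}

Let $w=(g,\eta)$ be close to $w_0$. Since $\eta$ is closed, $\jmath_\eta:=\jmath(\,\cdot+\eta)$
is symplectic. For $(\alpha,Q)\in J_y$ with $\alpha$ small, the linear map
\[
I\colon T_yL\to TT^*X,\qquad
Ie:=T_\alpha\jmath_\eta\bigl(e^{\mathrm{hor}}+(Qe)^{\mathrm{vert}}\bigr),
\]
parametrises a Lagrangian plane. Set $G_w(\alpha,Q):=I^*\Omega_g\in\Lambda^dT_y^*L$. By
construction,
\begin{equation}\label{Eq_G}
G_w[u]=(\jmath\circ(\eta+\rd u))^*\Omega_g.
\end{equation}

\begin{lemma}\label{Lem_Symbol}
Suppose that $G_w(\alpha,Q)=0$, and set $K:=\ker(T\pi\circ I)$. Then $\dim K\neq1$, and
$\del_QG_w(\alpha,Q)$ is the product of a non-zero $d$--form and a non-negative element of
$S^2T_yL$. The latter is definite if $K=0$, and has image $K$ if $\dim K=2$.
\end{lemma}

\begin{proof}
Over the centre of oriented normal coordinates on $(X,g)$,
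\[
\omega=\sum_j\rd\xi_j\wedge\rd x_j
\quad\text{and}\quad
\Omega_g=\sum_j\rd x_1\wedge\dots\wedge\rd x_{j-1}\wedge\rd\xi_j\wedge
\rd x_{j+1}\wedge\dots\wedge\rd x_d.
\]
A Lagrangian plane is the sum of the graph of a self-adjoint endomorphism of a subspace of
$\R^d$ and the annihilator of that subspace. Therefore, after a rotation of the
coordinates, there is a basis $(e_j)$ of $T_yL$ with
\[
E_j:=Ie_j=c_j\del_{x_j}+s_j\del_{\xi_j},\qquad c_j=\cos\theta_j,\quad s_j=\sin\theta_j.
\]
The $e_j$ with $c_j=0$ span $K$, and
\[
G_w(\alpha,Q)(e_1,\dots,e_d)=\Phi(\theta):=\sum_is_i\prod_{l\neq i}c_l.
\]

The vectors $E_j':=\del_{\theta_j}E_j$ satisfy $\omega(E_j',E_k)=\delta_{jk}$. Hence a
variation $\dot Q$ changes $E_j$ by $\sum_k\dot Q(e_j,e_k)E_k'$ modulo $\operatorname{im}I$.
Components in $\operatorname{im}I$ do not contribute to the variation of $G_w$, because
$I^*\Omega_g=0$. Nor do the terms with $k\neq j$, because every monomial of $\Omega_g$
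contains $\rd x_j$ or $\rd\xi_j$. Consequently,
\[
\del_QG_w(\dot Q)(e_1,\dots,e_d)=\sum_j\del_{\theta_j}\Phi\cdot\dot Q(e_j,e_j).
\]
There are four cases.
\begin{itemize}
\item If $K=0$, then $\Phi=\prod_lc_l\cdot\sum_i\tan\theta_i$. Since $\Phi=0$, it follows
that $\del_{\theta_j}\Phi=c_j^{-2}\prod_lc_l$.
\item If $\dim K=1$, then $\Phi\neq0$, contrary to the hypothesis.
\item If $\dim K=2$, say $c_1=c_2=0$, then
$\del_{\theta_1}\Phi=\del_{\theta_2}\Phi=-s_1s_2\prod_{l>2}c_l\neq0$, and the other
derivatives vanish.
\item If $\dim K\geq3$, then all the derivatives vanish.\qedhere
\end{itemize}
\end{proof}

Along the zero section of $J$, $G_{w_0}=0$ and $\dim K\leq2$. By Lemma~\ref{Lem_Symbol},
the restriction $\nu$ of $\del_QG_{w_0}(h)$ to the zero section is a $\Gamma$--invariant
volume form. Orient $L$ by $\nu$.

Choose a closed disc bundle $B'\subset J$ on which $\del_QG_w(h)/\nu\geq\frac12$ for all
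$w$ near $w_0$. Within $B'$, the function $s\mapsto G_w(\alpha,Q-sh)/\nu$ has derivative at
most $-\frac12$. If $(\alpha,Q)$ lies in a sufficiently small closed disc bundle $B$ and
$w$ is sufficiently close to $w_0$, then this function is small at $s=0$. It therefore has
a unique zero, which lies in the interior of $B'$.

\begin{definition}
The \textbf{canonical operator} $F_w\in C^\infty(B)$ is this zero; that is,
\begin{equation}\label{Eq_Canonical}
G_w\bigl(\alpha,\,Q-F_w(\alpha,Q)\,h\bigr)=0.
\end{equation}
\end{definition}

\begin{prop}\label{Prop_Canonical}
For $w$ near $w_0$, the following hold:
\begin{enumerate}
\item $F_w$ is degenerate elliptic, and $w\mapsto F_w$ is a smooth tame map.
\item $F_w[u]$ is locally constant if and only if $F_w[u]=0$, if and only if $G_w[u]=0$.
\item $F_{w_0}[0]=0$, and the linearisation $P_0:=P_{F_{w_0},0}$ satisfies
\begin{equation}\label{Eq_P0}
P_0f\cdot\nu=\frac{\rd}{\rd s}\Big|_{s=0}(\jmath\circ s\,\rd f)^*\Omega_{g_0}.
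\end{equation}
In particular, $\int_LP_0f\,\nu=0$ for every $f\in C^\infty(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Differentiating \eqref{Eq_Canonical} gives $\del_QF_w=\del_QG_w/\del_QG_w(h)$, where
the right-hand side is evaluated \emph{at a zero of $G_w$}. By Lemma~\ref{Lem_Symbol}, this
is semi-definite. Its trace is one, so it is non-negative.

By the finite-dimensional implicit function theorem, $F_w(\alpha,Q)$ is a fixed smooth
function of $(\alpha,Q)$, of $\eta$, and of the $1$--jet of $g$ at
$\pi(\jmath_\eta(\alpha))$. Non-linear differential operators and composition of maps are
smooth tame \cite[Part II, \S2.2 and \S2.3]{Hamilton}. Hence so is $w\mapsto F_w$.

(2) By monotonicity in $s$, the functions $F_w$ and $G_w/\nu$ have the same sign
everywhere. By \eqref{Eq_G}, $G_w[u]$ is exact. It therefore cannot be positive throughout,
or negative throughout, a component of $L$.

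(3) Differentiating \eqref{Eq_Canonical} along the zero section shows that $F_{w_0}$ and
$G_{w_0}/\nu$ have the same fibrewise derivative there. By \eqref{Eq_G}, this proves
\eqref{Eq_P0}. The right-hand side of \eqref{Eq_P0} is exact.
\end{proof}

\section{The finite type condition}\label{Sec_FiniteType}

This section shows that the ellipticity of $P_0$ fails only to finite order.

\begin{definition}
An operator of the form \eqref{Eq_Operator} with symbol $a\geq0$ is of \textbf{finite type}
if, for every $y\in L$, there are $\beta\in\Omega^1(L)$ and $m\geq0$ such that the vector
field $v:=a(\beta,\cdot)$ satisfies
\[
(v^m\det a)(y)\neq0.
\]
The determinant is taken with respect to $h$.
\end{definition}

\begin{prop}\label{Prop_FiniteType}
$P_0$ is of finite type.
\end{prop}

In this section, $g:=g_0$, $\Delta:=\operatorname{div}\operatorname{grad}$ on $(X,g)$,
$p:=\pi\circ\iota$, and $a$ is the symbol of $P_0$. Define $\rho\in C^\infty(L)$ by
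$p^*\vol_g=\rho\,\nu$. By Lemma~\ref{Lem_Symbol}, at every zero of $\rho$, the kernel of
$Tp$ is two-dimensional and equals the image of $a$.

\begin{lemma}\label{Lem_Identities}
The following hold:
\begin{enumerate}
\item For every function $\psi$ and every covector $\zeta$ on $X$,
\[
P_0(\psi\circ p)=\rho\cdot(\Delta\psi)\circ p
\quad\text{and}\quad
a(p^*\zeta,p^*\zeta)=\rho\,\abs{\zeta}^2.
\]
In particular, $\rho\geq0$.
\item $P_0\abs{\iota}^2>0$ at every zero of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eq_P0} and Cartan's formula, $P_0f\cdot\nu=\rd\,\iota^*(i_Y\Omega_g)$, where the
velocity $Y$ of $\jmath\circ s\,\rd f$ satisfies $\iota^*(i_Y\omega)=\rd f$. This condition
determines $Y$ up to vectors tangent to $L$. These do not contribute, because
$\iota^*\Omega_g=0$. Thus, locally, for any vector field $Y$ on $T^*X$,
\[
\iota^*(i_Y\omega)=\rd f
\quad\text{implies}\quad
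P_0f\cdot\nu=\iota^*\cL_Y\Omega_g.
\]

(1) For $f=\psi\circ p$, let $Y$ generate the fibrewise translation by $\rd\psi$. Then
$\cL_Y\Lambda_g=\pi^*(*\rd\psi)$, and so $\cL_Y\Omega_g=\pi^*(\Delta\psi\,\vol_g)$. This is
the first identity. The second follows by applying it to $\psi^2$ and using
\eqref{Eq_Product}.

(2) Use cotangent coordinates $(x,\xi)$, regarded as functions on $L$ via $\iota$. For
$f=\xi_k$, take $Y=-\del_{x_k}$. Every monomial of $\cL_Y\Omega_g$ contains at least $d-1$
factors $\rd x_j$. At a zero of $\rho$, the rank of $Tp$ is $d-2$, so $P_0\xi_k=0$ there.
By (1), $P_0(g^{jk}\circ p)=0$ and $a(\rd x_j,\cdot)=0$ there as well. Hence
\eqref{Eq_Product} gives
\[
P_0\abs{\iota}^2=2\sum_{j,k}g^{jk}a(\rd\xi_j,\rd\xi_k).
\]
This is positive, because $a\neq0$ and the $\rd x_j$ and $\rd\xi_j$ together span $T^*L$.
\end{proof}

The other ingredient is Aronszajn's theorem \cite{Aronszajn}. Let $A$ be a second-order
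elliptic operator with smooth real coefficients on a connected open subset of $\R^n$. If a
smooth function $f$ satisfies $\abs{Af}\lesssim\abs{f}+\abs{\rd f}$ and vanishes to
infinite order at a point, then $f=0$.

\begin{proof}[Proof of Proposition~\ref{Prop_FiniteType}]
Where $\rho\neq0$, every covector on $L$ is of the form $p^*\zeta$, and
$\abs{p^*\zeta}\lesssim\abs{\zeta}$. Therefore, by Lemma~\ref{Lem_Identities}(1),
$\det a\gtrsim\rho^d$ on $L$. If $\rho$ vanishes to finite order along a curve, then so
does $\det a$. It thus suffices to show that the compact set
\[
Z:=\{y\in L:(v^m\rho)(y)=0\text{ for all }m\geq0\text{ and all }v=a(\beta,\cdot)\}
\]
is empty. Suppose not, and let $y_0$ maximise $\abs{\iota}^2$ on $Z$.

\step{1}{An elliptic inequality on a disc through $y_0$.}

Choose coordinates $x$ on $X$, centred at $p(y_0)$, such that $t:=(x_3,\dots,x_d)\circ p$
is a submersion at $y_0$. Complete $t$ to coordinates $(z,t)$ on $L$, centred at $y_0$,
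with $z\in\R^2$. Let $D$ be a small disc in $\{t=0\}$, and set $\sigma:=x_1\circ p$.

Denote by $P'$ the sum of those terms of $P_0$ that involve only $z$--derivatives. The
image of $a$ at $y_0$ is $\ker T_{y_0}p=T_{y_0}D$, so $P'$ is elliptic near $y_0$. By
Lemma~\ref{Lem_Identities}(1), $a(\rd t_j,\rd t_j)$, $P_0t_j$ and $P_0\sigma$ are
$O(\rho)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq_Transverse}
a(\,\cdot\,,\rd t_j)=O(\rho^{1/2}),
\quad\text{and the coefficients of $P_0-P'$ are }O(\rho^{1/2}).
\end{equation}
At each point, $\sum_i\del_{z_i}\sigma\,\rd z_i$ is the pullback of the covector
$\rd x_1-\sum_{j\geq3}\del_{t_j}\sigma\,\rd x_j$, whose length is comparable to one.
Therefore, Lemma~\ref{Lem_Identities}(1) and the ellipticity of $P'$ give
\begin{equation}\label{Eq_Slice}
\abs{\del_z\sigma}^2\asymp\rho,
\quad\text{and hence}\quad
\abs{P'\sigma}\lesssim\rho^{1/2}\lesssim\abs{\del_z\sigma}.
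\end{equation}

\step{2}{$\rho$ vanishes on $D$.}

Let $(z(s),t(s))$ be the integral curve of $v=a(\beta,\cdot)$ starting at $y_0$. Since
$y_0\in Z$, the function $\rho$ vanishes to infinite order along this curve at $s=0$. By
\eqref{Eq_Transverse}, so does $t'(s)$. Hence so do $t(s)$ and $\rho(z(s),0)$.

The vector $z'(0)\in T_{y_0}D$ can be prescribed freely by the choice of $\beta$. A leading
homogeneous term in the Taylor series of $\rho|_D$ would therefore vanish in every
direction. Thus $\rho|_D$ vanishes to infinite order at $y_0$. By \eqref{Eq_Slice}, so does
$\sigma|_D$, and Aronszajn's theorem gives $\sigma|_D=0$. By \eqref{Eq_Slice} again,
$\rho|_D=0$.

\step{3}{The contradiction.}

By Step 2 and \eqref{Eq_Transverse}, every $v=a(\beta,\cdot)$ is tangent to $D$.
Consequently, $D\subseteq Z$, and $y_0$ maximises $\abs{\iota}^2$ on $D$. It follows that
$P_0\abs{\iota}^2=P'\abs{\iota}^2\leq0$ at $y_0$. This contradicts
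Lemma~\ref{Lem_Identities}(2).
\end{proof}

\section{Degenerate elliptic equations of finite type}\label{Sec_Analysis}

This section proves an implicit function theorem which completes the proof of
Proposition~\ref{Prop_Graph}. Let $(L,h)$ be any closed Riemannian $d$--manifold with a
volume form $\nu$, and $B\subset J$ a closed disc bundle. Denote by $\norm{\cdot}$ the norm
of $L^2(L,\nu)$, and by $\Pi$ the orthogonal projection onto the locally constant
functions.

\begin{theorem}\label{Thm_Implicit}
Let $w\mapsto F_w\in C^\infty(B)$ be a smooth tame family of degenerate elliptic functions,
defined near a point $w_0$ of a tame Fr\'echet space. Suppose that $F_0:=F_{w_0}$ satisfies
$F_0[0]=0$, that $P_0:=P_{F_0,0}$ is of finite type, and that $\int_LP_0f\,\nu=0$ for every
$f\in C^\infty(L)$. Then there are $r\in\mathbb{N}$ and $\delta>0$ such that, for every $w$
near $w_0$, the equation
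\[
F_w[u]=\Pi u
\]
has exactly one smooth solution $u=u(w)$ with $\norm{u}_{C^{r+2}}\leq\delta$. Moreover,
$w\mapsto u(w)$ is a smooth tame map.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{Prop_Graph} assuming Theorem~\ref{Thm_Implicit}]
By Propositions~\ref{Prop_Canonical} and~\ref{Prop_FiniteType}, the theorem applies to the
canonical operator. By Proposition~\ref{Prop_Canonical}(2), $F_w[u]=\Pi u$ holds if and
only if $G_w[u]=0$ and $\Pi u=0$. The map $\rd\colon\ker\Pi\to\rd\Omega^0(L)$ is a tame
isomorphism. Set
\[
\cN:=\{\rd u:\Pi u=0,\ \norm{u}_{C^{r+2}}<\delta\}
\quad\text{and}\quad
S(w):=\rd(u(w)).
\]
Since $u(w_0)=0$, the map $S$ takes a small invariant neighbourhood $\cW$ of $w_0$ into
$\cN$. All the data are $\Gamma$--invariant, so $S$ is equivariant by uniqueness. The
assertion now follows from \eqref{Eq_G}.
\end{proof}

The proof of Theorem~\ref{Thm_Implicit} rests on three lemmas. Denote by $\cP$ the convex
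set of operators $P$ of the form \eqref{Eq_Operator} which have symbol $a\geq0$ and whose
coefficients satisfy $\norm{P-P_0}_{C^r}\leq\delta_0$. For $P\in\cP$, set
\[
\cE(f):=\int_La(\rd f,\rd f)\,\nu.
\]

\begin{lemma}\label{Lem_Linear}
There are $r\geq2$ and $\delta_0>0$ such that the following hold for all $f\in C^\infty(L)$,
with constants independent of $P\in\cP$:
\begin{enumerate}
\item $\norm{f}^2\leq\epsilon\,\cE(f)+C_\epsilon\norm{f}_{H^{-1}}^2$ for every $\epsilon>0$.
\item $\norm{f}\lesssim\norm{(P-\Pi)f}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, there are finitely many $\beta_i\in\Omega^1(L)$ and an $m\geq2$ such that,
for $P=P_0$, the functions
\[
q_{i,j}:=v_i^j\det a,\qquad v_i:=a(\beta_i,\cdot),\quad0\leq j\leq m,
\]
have no common zero. Take $r:=2m+2$. If $\delta_0$ is small, then
$\sum_{i,j}q_{i,j}^2\gtrsim1$ for all $P\in\cP$, and the $v_i$ and $q_{i,j}$ are bounded in
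$C^{m+2}$. Drop the index $i$. By the Cauchy--Schwarz inequality, and because $\det a$ is
at most a bounded multiple of the least eigenvalue of $a$,
\begin{equation}\label{Eq_Energy}
\norm{vf}+\norm{q_0\,\rd f}\lesssim\cE(f)^{1/2}.
\end{equation}

(1) Set $N:=\norm{f}+\cE(f)^{1/2}$. By \eqref{Eq_Energy} and an integration by parts,
\begin{align*}
\norm{q_0f}^2&\lesssim\norm{q_0f}_{H^1}\norm{q_0f}_{H^{-1}}\lesssim N\norm{f}_{H^{-1}},\\
\norm{q_{j+1}f}^2&=-\int_Lq_j\operatorname{div}_\nu(q_{j+1}f^2v)\,\nu\lesssim N\norm{q_jf}.
\end{align*}
By induction, $\norm{q_jf}\lesssim N^{1-\theta}\norm{f}_{H^{-1}}^\theta$ with
$\theta=2^{-j-1}$. Since $\norm{f}\lesssim\sum_{i,j}\norm{q_{i,j}f}$, Young's inequality
gives $\norm{f}\leq\epsilon N+C_\epsilon\norm{f}_{H^{-1}}$ for every $\epsilon>0$. This
implies (1).

(2) The identity
\[
q_{j+1}\,\rd f=\cL_v(q_j\,\rd f)-q_j\,\rd(vf)
\]
and \eqref{Eq_Energy} show, by induction, that
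$\norm{q_j\,\rd f}_{H^{-j}}\lesssim\cE(f)^{1/2}$. Since the $q_{i,j}$ have no common zero,
\[
\norm{f-\Pi f}_{H^{1-m}}\lesssim\norm{\rd f}_{H^{-m}}\lesssim\cE(f)^{1/2}.
\]
Interpolating $H^{-1}$ between $L^2$ and $H^{1-m}$ in (1) now gives
$\norm{f}^2\lesssim\cE(f)+\norm{\Pi f}^2$. By \eqref{Eq_Product} and the hypothesis on
$P_0$,
\[
\cE(f)+\norm{\Pi f}^2=-\int_Lf\,(P-\Pi)f\,\nu+\frac12\int_L(P-P_0)(f^2)\,\nu.
\]
After an integration by parts, the last term is $O(\delta_0\norm{f}^2)$. It can be absorbed
if $\delta_0$ is small.
\end{proof}

Set $\cU:=\{u\in C^\infty(L):\norm{u}_{C^{r+2}}\leq\delta\}$. Call $F\in C^\infty(B)$
\textbf{admissible} if it is degenerate elliptic and $\norm{F-F_0}_{C^{r+1}}\leq\delta$.
Fix $\delta>0$ so small that, for all $u\in\cU$ and admissible $F$, the section
$(\rd u,\nabla\rd u)$ lies in the interior of $B$ and $P_{F,u}\in\cP$. For $u,u'\in\cU$,
\begin{equation}\label{Eq_MeanValue}
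F[u]-F[u']=\bar P(u-u')
\quad\text{with}\quad
\bar P:=\int_0^1P_{F,\,u'+\tau(u-u')}\,\rd\tau\in\cP.
\end{equation}
By Lemma~\ref{Lem_Linear}(2), the equation $F[u]=\Pi u$ therefore has at most one solution
in $\cU$, and this solution satisfies
\begin{equation}\label{Eq_L2}
\norm{u}\lesssim\norm{F[0]}\lesssim\norm{F-F_0}_{C^0}.
\end{equation}

\begin{lemma}\label{Lem_APriori}
If $F$ is admissible and $u\in\cU$ solves $F[u]=\Pi u$, then, for every $k\geq5$,
\[
\norm{u}_{H^k}\lesssim_k1+\norm{F}_{C^k}.
\]
\end{lemma}

\begin{proof}
Set $M:=1+\norm{F}_{C^k}+\norm{u}_{H^k}$. Constants may depend on $k$. Since $r\geq2$, the
norms $\norm{F}_{C^3}$ and $\norm{u}_{C^4}$ are bounded. Fix a partition of unity
subordinate to finitely many coordinate balls, and let $\chi$ be one of its members. In the
corresponding ball, write $F[u]=F(U)$ with $U:=(y,\del u,\del^2u)$, and
$P:=P_{F,u}=a^{ij}\del_i\del_j+b^i\del_i$. The coefficients of $P$ are bounded in $C^2$.
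Let $\gamma$ be a multi-index of order $k$, and denote the unit multi-indices by $e_l$.

\step{1}{The differentiated equation has the form
\begin{equation}\label{Eq_Differentiated}
P\del^\gamma u+\sum_l\gamma_l\,(\del_la^{ij})\,\del_i\del_j\del^{\gamma-e_l}u=R
\quad\text{with}\quad\norm{R}_{L^2}\lesssim M.
\end{equation}}

Since $\Pi u$ is locally constant, $\del^\gamma(F(U))=0$. By the chain rule,
$\del^\gamma(F(U))$ is a sum of terms
\[
F^{(n)}(U)(\del^{k_1}U,\dots,\del^{k_n}U),\qquad k_i\geq1,\quad k_1+\dots+k_n=k,
\]
where $\del^{k_i}$ stands for a derivative of order $k_i$. The terms with some
$k_i\geq k-1$ add up to the left-hand side of \eqref{Eq_Differentiated} plus
$\sum_l\gamma_l(\del_lb^i)\del_i\del^{\gamma-e_l}u$. The last sum is $O(M)$ in $L^2$. The
terms with all $k_i\leq2$ are bounded by a multiple of $\norm{F}_{C^k}$.

In any other term, the factors with $k_i\leq2$ are bounded. The remaining factors are
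derivatives of $V:=\del^2U$, of total order
\[
\kappa:=\sum_{k_i\geq3}(k_i-2)\leq k-1-n',\qquad n':=\max\{n,3\}.
\]
Here $V$ is bounded and $\norm{V}_{H^{k-4}}\lesssim M$. The Gagliardo--Nirenberg inequality
\cite{Nirenberg} states that
\[
\norm{\del^jV}_{L^{2(k-4)/j}}\lesssim
\norm{V}_{L^\infty}^{1-j/(k-4)}\norm{V}_{H^{k-4}}^{j/(k-4)}
\qquad(1\leq j\leq k-4).
\]
By H\"older's inequality, the product of these factors is $O(M^{\kappa/(k-4)})$ in $L^2$.
Interpolation between $C^3$ and $C^{k-1}$ gives
$\norm{F}_{C^{n'}}\lesssim M^{(n'-3)/(k-4)}$. The two exponents add up to at most one,
which proves \eqref{Eq_Differentiated}.

\step{2}{$\cE(\chi\del^\gamma u)\lesssim M^2$.}

For symmetric, compactly supported coefficients $c^{ij}$, integration by parts gives
\begin{align*}
\int c^{ij}(\del_i\del_jf)\,f
&=-\int c^{ij}\del_if\,\del_jf+\frac12\int(\del_i\del_jc^{ij})f^2,\\
\int c^{ij}(\del_i\del_jf)\,\del_lf
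&=\frac12\int(\del_lc^{ij})\del_if\,\del_jf-\int(\del_jc^{ij})\del_if\,\del_lf.
\end{align*}
Multiply \eqref{Eq_Differentiated} by $\chi^2\del^\gamma u$ and integrate. Apply the first
identity with $c=\chi^2a$ and $f=\del^\gamma u$, and the second with $c=\chi^2\del_la$ and
$f=\del^{\gamma-e_l}u$. The term containing $b$ equals
$-\frac12\int\del_i(\chi^2b^i)(\del^\gamma u)^2$. Apart from
$\int\chi^2a(\rd\del^\gamma u,\rd\del^\gamma u)$, every resulting term is $O(M^2)$. Hence so
is this one, and so is $\cE(\chi\del^\gamma u)$.

\step{3}{Absorption.}

Apply Lemma~\ref{Lem_Linear}(1) to $\chi\del^\gamma u$, and sum over $\chi$ and $\gamma$.
This gives
\[
\norm{u}_{H^k}^2\leq\epsilon C_kM^2+C_{k,\epsilon}\norm{u}_{H^{k-1}}^2.
\]
Choose $\epsilon$ with $\epsilon C_k\leq\frac14$, and interpolate $H^{k-1}$ between $H^k$
and $L^2$. Since $\norm{u}$ is bounded, the assertion follows.
\end{proof}

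\begin{lemma}\label{Lem_Existence}
Fix an integer $\ell>r+2+d/2$. There is a $\delta'\in(0,\delta]$ such that, for every
degenerate elliptic $F$ with $\norm{F-F_0}_{C^\ell}\leq\delta'$, the equation $F[u]=\Pi u$
has a solution in $\cU$. It depends continuously on $F$ in the $C^\infty$ topologies.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem_APriori} and \eqref{Eq_L2}, a solution in $\cU$ is bounded in $H^\ell$
and is $O(\delta')$ in $L^2$. By interpolation and the Sobolev embedding, $\delta'$ can be
chosen such that every such solution satisfies $\norm{u}_{C^{r+2}}\leq\delta/2$.

Choose $\epsilon>0$ with $\norm{\epsilon\operatorname{tr}_hQ}_{C^\ell(B)}\leq\delta'$, and
set
\[
F^\tau:=(1-\tau)(F_0+\epsilon\operatorname{tr}_hQ)+\tau F\qquad(0\leq\tau\leq1).
\]
Every $F^\tau$ satisfies the hypothesis of the lemma, and $\del_QF^\tau>0$ for $\tau<1$.
Let $T\subseteq[0,1]$ be the set of those $\tau$ for which $F^\tau[u]=\Pi u$ has a solution
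in $\cU$. Then $0\in T$, with $u=0$. By Lemma~\ref{Lem_APriori} and the Arzel\`a--Ascoli
theorem, $T$ is closed.

Let $\tau\in T$ with $\tau<1$, and let $u$ be the solution. The linearisation
$P_{F^\tau,u}-\Pi\colon C^{r+2,1/2}\to C^{r,1/2}$ is a compact perturbation of a scalar
elliptic operator, hence Fredholm of index zero. Its kernel consists of smooth functions,
and so is trivial by Lemma~\ref{Lem_Linear}(2). The Banach implicit function theorem
therefore provides solutions for all nearby $\tau$. They are smooth by elliptic regularity
\cite[Lemma 17.16]{GT}, and lie in $\cU$ because $\norm{u}_{C^{r+2}}\leq\delta/2$. Thus
$T\cap[0,1)$ is open in $[0,1)$, and $T=[0,1]$.

If $F_n\to F$, then the corresponding solutions are bounded in every $H^k$ by
Lemma~\ref{Lem_APriori}. By uniqueness, their only possible limit point is the solution for
$F$. This proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Implicit}]
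By the above, $u(w)$ exists, is unique, and is continuous in $w$. By
Lemma~\ref{Lem_APriori}, it is tame. It remains to consider its derivatives.

\step{1}{For $(w,u)$ near $(w_0,0)$, the operators $P_{F_w,u}-\Pi$ have a smooth tame
family of inverses.}

Regard an operator $P$ of the form \eqref{Eq_Operator} as a fibrewise linear function on
$B$. Apply Lemmas~\ref{Lem_APriori} and~\ref{Lem_Existence} with $P_0$ in place of $F_0$
and with $F=P-f$. They show that, if $P\in\cP$ is $C^\ell$--close to $P_0$ and $f$ is
$C^\ell$--small, then $(P-\Pi)\phi=f$ has a smooth solution. This solution depends
continuously on $(P,f)$ and satisfies
\[
\norm{\phi}_{H^k}\lesssim_k1+\norm{P}_{C^k}+\norm{f}_{C^k}.
\]
It is unique by Lemma~\ref{Lem_Linear}(2). By rescaling, the same holds for $f$ in any
$C^\ell$--bounded set. Hence $(w,u,f)\mapsto(P_{F_w,u}-\Pi)^{-1}f$ is tame and continuous.
If the inverses of a smooth tame family of linear maps are tame and continuous, then they
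are smooth tame \cite[Part II, Theorem 3.1.1]{Hamilton}. (This is a consequence of the
usual formula for the derivative of an inverse.)

\step{2}{$w\mapsto u(w)$ is smooth tame.}

Let $w$ be near $w_0$, and set $u_s:=u(w+s\dot w)$. By \eqref{Eq_MeanValue},
\[
(\bar P_s-\Pi)\frac{u_s-u_0}{s}=-\frac{F_{w+s\dot w}-F_w}{s}[u_0],
\]
where $\bar P_s\in\cP$ converges to $P_{F_w,u_0}$ in $C^\infty$ as $s\to0$. By the
continuity of $(P,f)\mapsto\phi$ shown in Step 1, the difference quotient converges. Thus
\[
Du(w)\dot w=\Psi(w,u(w),\dot w),\qquad
\Psi(w,u,\dot w):=-(P_{F_w,u}-\Pi)^{-1}\bigl((DF_w\,\dot w)[u]\bigr).
\]
The map $\Psi$ is smooth tame by Step 1, and $w\mapsto u(w)$ is continuous and tame. By the
chain rule and induction, all derivatives of $w\mapsto u(w)$ exist and are continuous and
tame.
\end{proof}

\begin{remark}
The second theorem of \cite{HRW} concerns branched covers of special Lagrangians. There
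the family $\Omega_g$ is replaced by a family $\Omega_t$, $t\in\R$. For $t\neq0$, this is a
rescaled pullback of the imaginary part of a holomorphic volume form. A computation in
\cite[\S8]{HRW} shows that the $\Omega_t$ are exact and extend smoothly to
$\Omega_0=\Omega_g$. Given this, the above proof applies with $w=(t,\eta)$. Indeed, for
$t\neq0$, the zeros of $G_w$ are special Lagrangian planes. At such a plane, $\del_QG_w$ is
a non-zero multiple of the trace with respect to the induced metric, and is therefore
definite. This supplies Lemma~\ref{Lem_Symbol} and Proposition~\ref{Prop_FiniteType} for
$t\neq0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aronszajn}
N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial
differential equations or inequalities of second order}, J. Math. Pures Appl. (9)
\textbf{36} (1957), 235--249.

\bibitem{CMM}
V.~Cervera, F.~Mascar\'o and P.~W. Michor, \emph{The action of the diffeomorphism group on
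the space of immersions}, Differential Geom. Appl. \textbf{1} (1991), 391--401.

\bibitem{Donaldson}
S.~Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math.
\textbf{72} (2021), 199--235.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second
order}, 2nd ed., Springer, 1983.

\bibitem{Hamilton}
R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math.
Soc. \textbf{7} (1982), 65--222.

\bibitem{HL}
F.~R. Harvey and H.~B. Lawson, Jr., \emph{The inhomogeneous Dirichlet problem for natural
operators on manifolds}, Ann. Inst. Fourier \textbf{69} (2019); arXiv:1805.11121.

\bibitem{HRW}
S.~He, J.~Rzemieniecki and T.~Walpuski, \emph{Harmonic multi-valued $1$--forms and
deformations of branched covers of special Lagrangians}, arXiv preprint, November 2026.

\bibitem{Kohn}
J.~J. Kohn, \emph{Subellipticity of the $\bar\partial$--Neumann problem on pseudo-convex
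domains: sufficient conditions}, Acta Math. \textbf{142} (1979), 79--122.

\bibitem{KN}
J.~J. Kohn and L.~Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl.
Math. \textbf{18} (1965), 443--492.

\bibitem{Krylov}
N.~V. Krylov, \emph{On the general notion of fully nonlinear second-order elliptic
equations}, Trans. Amer. Math. Soc. \textbf{347} (1995), 857--895.

\bibitem{Moser}
J.~Moser, \emph{A rapidly convergent iteration method and non-linear partial differential
equations I}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 265--315.

\bibitem{Nirenberg}
L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup.
Pisa (3) \textbf{13} (1959), 115--162.

\bibitem{Sun}
W.~Sun, \emph{Deformations of $\mathbb{Z}/2\mathbb{Z}$-harmonic $1$-forms via the Banach
implicit function theorem}, arXiv:2612.10440 (2026).

\bibitem{Taubes}
C.~H. Taubes, \emph{$\mathrm{PSL}(2;\mathbb{C})$ connections on $3$-manifolds with $L^2$
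bounds on curvature}, Camb. J. Math. \textbf{1} (2013), 239--397.

\end{thebibliography}

\end{document}
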